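\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tT}{\tilde{T}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
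\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}

\title[Multiplicity formula for arbitrary disconnected tori]{The multiplicity formula for arbitrary disconnected tori over global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F70, 22E55, 11R34}

\begin{document}

\begin{abstract}
Let $\tT$ be a smooth affine algebraic group whose identity component is a torus $T$. In characteristic zero, Kaletha constructed a local Langlands correspondence for inner forms of semidirect products $T\rtimes A$, and Luo proved a multiplicity formula for their pure inner forms. We obtain both for every $\tT$, over all local and global fields. The $L$-packets are parametrized by representations of a central extension of the centralizer of the parameter, and the multiplicity formula comes from a reciprocity law for these extensions. We also determine exactly when the automorphic multiplicities of $\tT$ are bounded.
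\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
For a connected reductive group over a global field, the work of Labesse--Langlands~\cite{LL} and Kottwitz~\cite{Kot} predicts that a tempered representation $\eta$ occurs in the discrete spectrum with multiplicity
\begin{equation}\label{eq:conj}
m_\eta=\sum_{\phi}\frac{1}{|\cS_\phi|}\sum_{x\in\cS_\phi}\langle x,\eta\rangle .
\end{equation}
Here $\phi$ runs over the classes of discrete parameters whose packet contains $\eta$, and $\cS_\phi$ is a finite group of self-equivalences of $\phi$. Granting the local Langlands conjectures, the pairing was defined in general by Kaletha~\cite{Kal18} for number fields and by Dillery~\cite{Dil25} for function fields.

Kaletha~\cite{Kal22} formulated local conjectures for the inner forms of a semidirect product of a quasi-split group with a finite group $A$ of pinned automorphisms. He proved them when the identity component is a torus $T$ and the field has characteristic zero. Dillery~\cite{Dil26} has since carried the underlying duality theorem over to local function fields. Two classes of disconnected groups are left open in~\cite{Kal22}. One consists of the \emph{translation forms} of semidirect products. The other consists of the groups that are not semidirect products even geometrically, such as the normalizer of a maximal torus in $SL_2$.

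On the global side, Luo~\cite{Luo} proved~\eqref{eq:conj} for the \emph{pure} inner forms of $T\rtimes A$ over number fields. That paper expects the result to extend to all inner forms, by means of the gerbes of~\cite{Kal18}, and to positive characteristic.

We prove the multiplicity formula with none of these restrictions. In this paper, a \emph{disconnected torus} is any smooth affine group $\tT$, over a local or global field $F$ of any characteristic, whose identity component $T$ is a torus. We put $A=\tT/T$. The finite \'etale group $A$ need not be constant, and the extension need not split over any field.

\subsection{Main results}

\subsubsection{Local aspects}
Let $F$ be local. An $L$-parameter $\phi$ for $T$ determines a character $\chi_\phi$ of $T(F)$. Let $\tS_\phi$ be the centralizer of $\phi$ in $\hT\rtimes A(F)$. For a pure inner form $\tT_z$ of $\tT$, the packet $\Pi_\phi(\tT_z)$ consists of the irreducible representations of $\tT_z(F)$ that contain $\chi_\phi$.

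The group $\tS_\phi$ cannot parametrize these packets in general. In \S\ref{sec:translation} we give a translation form with two parameters that have the same centralizer, but whose packets have four elements and one element. We therefore construct a central extension
\[
1\to\C^\times\to\tS^\natural_\phi\to\tS_\phi\to1,
\]
split over the Galois-fixed points of $\hT$. It is given by a cocycle of the shape
\[
\big((s,a),(s',b)\big)\longmapsto\langle\lambda_a,a(s')\rangle^{-1}\prod_i\langle x_i,\phi(w_i)\rangle .
\]
The cocharacters $\lambda_a$ and $x_i=x_i(a,b)$, and the elements $w_i=w_i(a,b)$ of the Weil group, depend on $\tT$ but not on $\phi$. Let $A(F)^{[z]}$ be the image of $\tT_z(F)$ in $A(F)$, and let $\tS_\phi^{\natural,[z]}$ be the part of $\tS_\phi^\natural$ above it.

\begin{thm}[$=$ Theorem~\ref{thm:llc} and Proposition~\ref{prop:compare}]
For every disconnected torus $\tT$ over a local field, and all $\phi$ and $z$, there is a canonical bijection
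\[
\Pi_\phi(\tT_z)\longleftrightarrow\Irr(\tS_\phi^{\natural,[z]},[z]).
\]
For inner forms of $T\rtimes A$ in characteristic zero, it recovers Kaletha's correspondence.
\end{thm}

\subsubsection{Global aspects}
Let $F$ be global, and let $[\tT]=\Xi\tT(F)\backslash\tT(\A)$ be the compact adelic quotient of \S\ref{sec:adelic}. Write $A(F)^{[1]}$ for the image of $\tT(F)$ in $A(F)$. A global parameter $\phi$ gives a Hecke character $\chi_\phi$, and we let $\cS_\phi$ be the stabilizer of $\chi_\phi$ in $A(F)^{[1]}$. The class $[[\phi]]$ consists of the parameters whose Hecke character is $A(F)^{[1]}$-conjugate to $\chi_\phi$.

A member $\eta$ of the adelic packet $\Pi_\phi(\tT)$ corresponds to a family of representations $\rho_v$ of the groups $\tS_{\phi_v}^{\natural,[1]}$. A reciprocity law (Proposition~\ref{prop:rec}) attaches to each $a\in A(F)$ a \emph{coherent} family $(e_v)_v$, independent of $\phi$ and $\eta$. This family lifts elements $(s_v,a)\in\tS_{\phi_v}$ to elements $s_ve_v\in\tS^\natural_{\phi_v}$. We set
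\[
\langle a,\eta\rangle=\prod_v\tr\rho_v(s_ve_v).
\]

\begin{thm}[$=$ Theorem~\ref{thm:main}]
Let $\tT$ be any disconnected torus over any global field. Then $L^2([\tT])=\widehat\bigoplus_\eta\,\eta^{\oplus m_\eta}$, where
\[
m_\eta=\sum_{[[\phi]]:\ \eta\in\Pi_\phi(\tT)}\ \frac1{|\cS_\phi|}\sum_{a\in\cS_\phi}\langle a,\eta\rangle .
\]
\end{thm}

For an arbitrary inner form of $T\rtimes A$, the pairing can be written with ordinary representations $\rho_v^+$ of Kaletha's finite groups. Theorem~\ref{thm:inner} gives
\[
\langle a,\eta\rangle=\prod_v\langle x_v,\dot s_v\rangle^{-1}\tr\rho^+_v(\dot s_v,a),
\]
where the $x_v$ are cocharacters with sum zero that depend only on the form. This supplies the two extensions expected in~\cite{Luo}, and it needs no global gerbe. It also simplifies the pairing of~\cite{Luo}, which involves a rational point above $a$ and a hypercohomology pairing unless $T$ satisfies the Hasse principle.

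When the Hasse principle fails, $[[\phi]]$ and $\cS_\phi$ need not be a conjugacy class and the component group of a centralizer, even modulo $\hT$. Theorem~\ref{thm:conj} shows that true conjugacy classes and centralizers compute the total multiplicity over the forms of $\tT$ indexed by $\ker^1(F,T)$. Such a sum over forms also appears in~\cite{Laf}.

Our last result concerns the size of $m_\eta$. The sum over $[[\phi]]$ is shown to be finite in~\cite{Luo}. We bound its length uniformly, and we decide when the multiplicities are unbounded. For connected groups, multiplicities greater than one go back to~\cite{LL} and~\cite{Bla}.

\begin{thm}[$=$ Proposition~\ref{prop:bound} and Theorem~\ref{thm:bounded}]
The number of classes $[[\phi]]$ with $\eta\in\Pi_\phi(\tT)$ is bounded independently of $\eta$. The multiplicities $m_\eta$ are bounded if and only if, for almost all $v$, any two elements of $A(F_v)$ have commuting lifts to $\tT(F_v)$. For an inner form of $T\rtimes A$, this holds if and only if $A$ is commutative.
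\end{thm}

\subsubsection{Method}
We embed the multiplicative group, or the idele class group, in Tate's cohomologically trivial splitting module. This replaces $T(F)$ by a larger group $\cT$, whose characters are the parameters themselves rather than their classes. The construction repackages the homological arguments of Langlands~\cite{Lan} and Kottwitz--Shelstad~\cite{KS}. For connected $T$, it is a concrete form of the duality of Picard stacks conjectured by Zhu~\cite{Zhu} and studied by Fu~\cite{Fu}. The adelic version of the splitting module is familiar from the construction of Tate sequences~\cite{RW}.

The new step is to push out $\tT$ itself along this embedding. The two sides of the local correspondence then become quotients of one group, and the reciprocity law follows from functoriality. The analysis of $L^2([\tT])$ in \S\ref{sec:auto} follows~\cite[\S8]{Luo}.

We do not define transfer factors for the new groups, so we do not discuss endoscopic character identities for them. Nor do we compare coherent families with cocycles of the global gerbe of~\cite{Kal18}.

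\subsection{Structure of the paper}
Section~2 fixes notation, and Section~3 sets up the duality for tori. Sections~4 and~5 treat disconnected tori over local fields. Section~6 computes multiplicities on the automorphic side. Section~7 proves the reciprocity law and the multiplicity formulas. Section~8 studies the size of the multiplicities and ends with examples.

\section{Notation}
We write $\bar F$ for a separable closure of $F$. Fix a finite Galois extension $K/F$ that splits $T$, and put $G=\Gal(K/F)$. Let $C$ be $K^\times$ if $F$ is local, and $\A_K^\times/K^\times$ if $F$ is global. The relative Weil group $W=W_{K/F}$ is an extension of $G$ by $C$.

Let $X=X_*(T)$ and $\hT=\Hom(X,\C^\times)$, so that $T(K)=X\otimes K^\times$. The actions of $G$ and $A(F)$ on $X$ commute. We write $N=\sum_{\sigma\in G}\sigma$ for the norm, $X_0$ for its kernel on $X$, and $I_G$ for the augmentation ideal. Tensor products are written additively. Coboundaries are $dy(\sigma)=\sigma y-y$, and $ds(w)=w(s)s^{-1}$ for $s\in\hT$. A superscript such as $\chi$ or $[\phi]$ on a group denotes a stabilizer. If $g$ lies in a group mapping to $A(F)$, its image is $a_g$.

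An $L$-parameter is a continuous cocycle $\phi:W\to\hT$; every continuous cocycle of $W_F$ in $\hT$ factors through $W$. Conjugation by $(s,a)\in\hT\rtimes A(F)$ sends $\phi$ to $a\phi\cdot(ds)^{-1}$. The stabilizer $\tS_\phi$ is an extension of $A(F)^{[\phi]}$ by $\hT^G$.

By Hilbert's Theorem~90, each class in $H^1(F,T)$ is represented by some $z\in Z^1(G,T(K))$. The pure inner form $\tT_z$ has the Galois action $g\mapsto z(\sigma)\sigma(g)z(\sigma)^{-1}$. We denote by $A(F)^{[z]}$ the image of $\tT_z(F)$ in $A(F)$.

\section{The Tate--Nakayama duality on the level of cocycles}
Everything in this section is a reformulation of known results. The field $F$ is local or global.

\subsection{The splitting module}
Let $I_W$ and $I_C$ be the augmentation ideals of the abstract groups $W$ and $C$. Left multiplication makes
\[
B=I_W/I_CI_W
\]
a $G$-module. Let $[w]$ be the class of $w-1$. These classes generate $B$ as an abelian group, and $[ww']=[w]+w[w']$. For any $G$-module $M$, the group $\Hom_G(B,M)$ is the group of abstract cocycles $W\to M$. The map $c\mapsto[c]$ gives an exact sequence of $G$-modules~\cite[\S VI.6]{HS}
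\begin{equation}\label{eq:B}
0\to C\to B\to I_G\to0 .
\end{equation}
Choose lifts $w_\sigma\in W$ of the elements $\sigma\in G$, and put $c_{\sigma,\tau}=w_\sigma w_\tau w_{\sigma\tau}^{-1}$. Then
\begin{equation}\label{eq:action}
\sigma[w_\tau]=[c_{\sigma,\tau}]+[w_{\sigma\tau}]-[w_\sigma].
\end{equation}

\begin{lem}[Tate, Nakayama]\label{lem:ct}
The $G$-module $X\otimes B$ is cohomologically trivial.
\end{lem}
\begin{proof}
Let $H\le G$. The group $H^1(H,I_G)$ is cyclic of order $|H|$, generated by $\sigma\mapsto\sigma-1$. By~\eqref{eq:action}, the connecting map sends this generator to the fundamental class in $H^2(H,C)$. The connecting map is therefore bijective. Since $H^1(H,C)=H^2(H,I_G)=0$, we get $H^1(H,B)=H^2(H,B)=0$. Hence $B$ is cohomologically trivial, and so is its tensor product with a torsion-free module~\cite[Ch.~IX, \S5]{Ser}.
\end{proof}

\subsection{Parameters as characters}
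Put
\[
\cT=(X\otimes B)^G .
\]
By Lemma~\ref{lem:ct}, the norm gives an isomorphism $(X\otimes B)_G\to\cT$. Define $\partial:X\otimes B\to X$ by mapping to $X\otimes\Z[G]$ and taking the coefficient of $1\in G$. Taking this coefficient identifies $(X\otimes\Z[G])^G$ with $X$, and $(X\otimes I_G)^G$ with $X_0$. Directly from the definition,
\begin{equation}\label{eq:partial}
\partial N(x\otimes[w])=w^{-1}x-x .
\end{equation}

\begin{prop}\label{prop:duality}\leavevmode
\begin{enumerate}
\item We have $\partial\cT=I_GX$, and there is an exact sequence
\[
0\to(X\otimes C)^G\to\cT\xrightarrow{\partial}X_0\to H^1(G,X\otimes C)\to0 .
\]
Every $z\in Z^1(G,X\otimes C)$ equals $dy$ for some $y\in X\otimes B$, and then $\partial y\in X_0$ maps to $[z]$.
\item The formula $\hat\phi(N(x\otimes[w]))=\langle x,\phi(w)\rangle$ defines an isomorphism $\phi\mapsto\hat\phi$ from the abstract cocycles $W\to\hT$ to the characters of $\cT$. Moreover,
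\[
\widehat{ds}(t)=\langle\partial t,s\rangle,\qquad\widehat{a\phi}(t)=\hat\phi(a^{-1}t).
\]
\item Let $\chi_\phi$ be the restriction of $\hat\phi$ to $T(F)$ in the local case, and to $T(\A)/T(F)$ in the global case. Restriction of $\hat\phi$ identifies $H^1(W,\hT)$ with the characters of $(X\otimes C)^G$ for which $\chi_\phi$ is continuous.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), tensor~\eqref{eq:B} with $X$, take cohomology, and use Lemma~\ref{lem:ct} and~\eqref{eq:partial}. For (2), we have $\Hom_G(B,\hT)=\Hom((X\otimes B)_G,\C^\times)$, and the formula for $\widehat{ds}$ follows from~\eqref{eq:partial}.

For (3), every character of $\ker\partial$ extends to $\cT$. The characters trivial on $\ker\partial$ are those of the form $\widehat{ds}$. Finally, $\phi$ is continuous if and only if $\phi|_C$ is, that is, if and only if $\chi_\phi\circ N$ is continuous on $T(K)$, respectively on $T(\A_K)$. The norm $R_{K/F}T\to T$ is smooth and surjective with connected kernel, so it is open on local and adelic points. The last condition is thus equivalent to the continuity of $\chi_\phi$.
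\end{proof}

Part (3) is Langlands' correspondence for tori, in his normalization~\cite{Lan}. For $x\in X$, put
\[
y(x)=\sum_\sigma\sigma x\otimes[w_\sigma].
\]
If $x\in X_0$, then $\partial y(x)=x$, and~\eqref{eq:action} gives $dy(x)(\sigma)=\sum_\tau\sigma\tau x\otimes c_{\sigma,\tau}$. So (1) is the Tate--Nakayama isomorphism. For local $F$, we view $[z]\in H^1(F,T)=X_0/I_GX$ as a character of $\pi_0(\hT^G)$ in this way.

\subsection{The pairing for hypercohomology}
This subsection is used only for the comparison with~\cite{Kal22} and~\cite{Luo}. Let $F$ be local of characteristic zero, and let $f:T\to U$ be a morphism of tori split by $K$. Let $x\in X_0$, and let $(\nu_w)_{w\in W}$ be a finitely supported family in $X_*(U)$ with $f(x)=\sum_w(w^{-1}\nu_w-\nu_w)$. Put
\[
\varphi(\nu)=-\sum_{c\in C}\ \sum_{\sigma,\tau\in G}\sigma\nu_{cw_\tau}\otimes\sigma(c)c_{\sigma,\tau}\ \in U(K).
\]
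Let $(\phi,s)$ be a hypercocycle of $W$ in $\widehat U\to\hT$. The pairing of~\cite[Appendix~A.3]{KS} is defined by
\[
\big\langle(dy(x),\varphi(\nu)),(\phi,s)\big\rangle_{\rm TN}=\langle x,s\rangle\prod_w\langle\nu_w,\phi(w)\rangle^{-1}.
\]

Kaletha extends it to a finite subgroup $Z\subset\ker f$, for $K$ large; see~\cite[\S5.2]{Kal22} or~\cite[\S3]{Dil26}. Now $x$ lies in $X_*(T/Z)_0$, and $s$ is replaced by a lift to the dual of $T/Z$. The cocycle $dy(x)$ is replaced by a rigid cocycle $\dot z_x$ that lifts it and is additive in $x$. Every rigid class contains some $\dot z_x$. The formulas are otherwise unchanged, and for $Z=1$ we put $\dot z_x=dy(x)$.

\begin{lem}\label{lem:TN}
If $t\in U(K)$ satisfies $dt=f(dy(x))$, then
\[
\big\langle(\dot z_x,t),(\phi,s)\big\rangle_{\rm TN}=\langle x,s\rangle\,\hat\phi\big(t-f(y(x))\big).
\]
\end{lem}
\begin{proof}
The element $t-f(y(x))$ is $G$-invariant, so it equals $-\sum_wN(\nu_w\otimes[w])$ for some $\nu$. Applying $\partial$ gives $f(x)=\sum_w(w^{-1}\nu_w-\nu_w)$. By~\eqref{eq:action}, we have $\sum_wN(\nu_w\otimes[w])=y(f(x))-\varphi(\nu)$. Hence $t=\varphi(\nu)$, and the two formulas agree.
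\end{proof}

\section{Disconnected tori}

\subsection{Push-outs}\label{sec:push}
Let $F$ be local or global, and let $E$ be the preimage of $A(F)$ in $\tT(K)$. Since $H^1(K,T)=0$, the group $E$ is an extension of $A(F)$ by $T(K)$.

Let $P$ be a $G$-module with a $G$-map $K^\times\to P$. We denote by $E(P)$ the push-out of $E$ along $T(K)\to X\otimes P$. Its elements are products $y\cdot g$ with $y\in X\otimes P$ and $g\in E$. They satisfy $(y+t)\cdot g=y\cdot tg$ for $t\in T(K)$, and $gyg^{-1}=a_gy$. The group $G$ acts on $E(P)$, and the construction is functorial in $P$. We use two evident properties.
\begin{itemize}
\item If $K^\times\to P$ is zero, then $E(P)=(X\otimes P)\rtimes A(F)$.
\item If $H^1(G,X\otimes P)=0$, then $E(P)^G$ is an extension of $A(F)$ by $(X\otimes P)^G$.
\end{itemize}

\subsection{Rational points of pure inner forms}
Now let $F$ be local, and put $\cE=E(B)^G$. It is an extension
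\[
0\to\cT\to\cE\to A(F)\to1 .
\]
The map $B\to\Z[G]$ kills $K^\times$. It therefore induces a homomorphism
\[
\cE\to X\rtimes A(F),\qquad e\mapsto(\lambda(e),a_e),
\]
where $\lambda(y\cdot g)=\partial y\in X_0$. Thus $\cE$ acts on $X$ by the affine maps $e*x=\lambda(e)+a_ex$.

\begin{lem}\label{lem:stab}
Let $z\in Z^1(G,T(K))$. Choose $y\in X\otimes B$ with $dy=z$, and put $x=\partial y$. Then $g\mapsto ygy^{-1}$ is an isomorphism from $\tT_z(F)$ onto the stabilizer of $x$ in $\cE$. In particular, $\tT(F)=\lambda^{-1}(0)$.
\end{lem}
\begin{proof}
Let $g\in E(B)$ and $e=ygy^{-1}$. Then $e$ is $G$-invariant if and only if $z(\sigma)\sigma(g)z(\sigma)^{-1}=g$ for all $\sigma$. In that case, the image of $g$ in $E(\Z[G])$ is the element $(\lambda(e)+a_ex-x,\,a_e)$ of $X\rtimes A(F)$. By~\eqref{eq:B}, the element $g$ lies in $E$ exactly when the first coordinate vanishes.
\end{proof}

\begin{rmk}\label{rmk:K}
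The field $K$ may be enlarged freely. Let $K'\supset K$ and $H=\Gal(K'/K)$. The projection $W'\to W$ identifies $B'_H$ with $B$, and the norm of $H$ identifies $B'_H$ with $(B')^H$. On $C$, the resulting embedding $B\to B'$ is the transfer, which is the inclusion $C\subset C'$. Hence $\cT'=\cT$ and $\cE'=\cE$, compatibly with $\lambda$ and $\hat\phi$.
\end{rmk}

\section{The LLC for disconnected tori}
In this section $F$ is local.

\subsection{Dual side}
Let $\cH=(\C^\times\times\hT)\rtimes\cE$, where $\C^\times$ is central and
\begin{equation}\label{eq:heis}
e\,s\,e^{-1}=\langle\lambda(e),a_e(s)\rangle^{-1}\,a_e(s)\qquad(e\in\cE,\ s\in\hT).
\end{equation}
This defines an action because $\lambda$ is a cocycle. We write elements of $\cH$ as $cse$, with $c\in\C^\times$.

The group $\cH$ has two abelian normal subgroups that matter to us. The first is $\C^\times\times\hT$. By~\eqref{eq:heis}, conjugation by $e$ carries its character $cs\mapsto c\langle x,s\rangle$ to the character attached to $e*x$.

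The second is $\C^\times\times\cT$, with quotient $\hT\rtimes A(F)$. For $t\in\cT$, we have $s^{-1}ts=\langle\partial t,s\rangle^{-1}t$. By Proposition~\ref{prop:duality}(2), conjugation by $se$ carries the character $ct\mapsto c\,\hat\phi(t)$ to the character attached to $(s,a_e)\cdot\phi$. The stabilizer of the former character is therefore the preimage $\cH_\phi$ of $\tS_\phi$.

\begin{defn}
For an $L$-parameter $\phi$, put
\[
\tS_\phi^\natural=\cH_\phi/\{\hat\phi(t)^{-1}t: t\in\cT\}.
\]
This is a central extension of $\tS_\phi$ by $\C^\times$, and it contains $\C^\times\times\hT^G$. Let $\tS_\phi^{[z]}\subset\tS_\phi$ and $\tS_\phi^{\natural,[z]}\subset\tS^\natural_\phi$ be the preimages of $A(F)^{[z]}$. Let $\Irr(\tS_\phi^{\natural,[z]},[z])$ be the set of irreducible representations of $\tS_\phi^{\natural,[z]}$ on which $\C^\times\times\hT^G$ acts by $\mathrm{id}\boxtimes[z]$.
\end{defn}

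To make this explicit, choose $e_a\in\cE$ above each $a\in A(F)$. Put $\lambda_a=\lambda(e_a)$, and write
\[
e_{ab}^{-1}e_ae_b=\sum_iN(x_i\otimes[w_i]).
\]
By~\eqref{eq:heis}, the section $(s,a)\mapsto se_a$ has the cocycle displayed in the introduction.

\subsection{Group side and the correspondence}
Put $\chi=\chi_\phi$. Let $\Pi_\phi(\tT_z)$ be the set of irreducible representations of $\tT_z(F)$ whose restriction to $T(F)$ contains $\chi$. They are finite-dimensional, since $T(F)$ has finite index. By Clifford theory, each $\eta\in\Pi_\phi(\tT_z)$ is induced from a unique irreducible representation $\bar\eta$ of $\tT_z(F)^\chi$ on which $T(F)$ acts by $\chi$, and all such $\bar\eta$ occur. The packets partition $\Irr(\tT_z(F))$ as $[\phi]$ runs over $H^1(W,\hT)/A(F)^{[z]}$.

\begin{thm}\label{thm:llc}
Let $z$, $y$ and $x$ be as in Lemma~\ref{lem:stab}. There is a unique bijection
\[
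\Pi_\phi(\tT_z)\to\Irr(\tS_\phi^{\natural,[z]},[z]),\qquad\eta\mapsto\rho,
\]
such that $\rho$ can be realized on the space of $\bar\eta$ with
\begin{equation}\label{eq:llc}
\rho(s\cdot ygy^{-1})=\langle x,s\rangle\,\bar\eta(g)
\end{equation}
for all $g\in\tT_z(F)^\chi$ and all $(s,a_g)\in\tS_\phi$. It does not depend on the choice of $y$.
\end{thm}
\begin{proof}
Let $\cH_{\phi,x}$ be the subgroup of elements $cse\in\cH_\phi$ with $e*x=x$. Such an $e$ fixes the character $cs\mapsto c\langle x,s\rangle$. By Lemma~\ref{lem:stab}, we obtain a homomorphism
\[
q:\cH_{\phi,x}\to\C^\times\times\tT_z(F)^\chi,\qquad cse\mapsto\big(c\langle x,s\rangle,\ y^{-1}ey\big).
\]
It is well defined and surjective, because an element of $A(F)$ fixes $\chi$ if and only if it fixes $[\phi]$. Its kernel is $\{\langle x,s\rangle^{-1}s:s\in\hT^G\}$.

On the other hand, consider the projection $p:\cH_{\phi,x}\to\tS_\phi^\natural$. By Lemma~\ref{lem:stab}, its image is $\tS_\phi^{\natural,[z]}$. Its kernel is $\{\chi(t)^{-1}t:t\in T(F)\}$.

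Consider the irreducible representations of $\cH_{\phi,x}$ on which $\C^\times\times\hT^G\times T(F)$ acts by $\mathrm{id}\boxtimes[z]\boxtimes\chi$. They are trivial on both kernels. So they are precisely the pullbacks of the $\mathrm{id}\boxtimes\bar\eta$ along $q$, and also precisely the pullbacks of the $\rho$ along $p$. This gives the bijection and~\eqref{eq:llc}.

Any other choice of $y$ is $y+t$ with $t\in\cT$. We have $s\,tet^{-1}=\langle\partial t,s\rangle\,t(se)t^{-1}$, and $t$ is central in $\tS^\natural_\phi$. Hence both sides of~\eqref{eq:llc} are multiplied by $\langle\partial t,s\rangle$.
\end{proof}

For $z=1$ we take $y=0$, and~\eqref{eq:llc} reads
\begin{equation}\label{eq:llc1}
\rho(sg)=\bar\eta(g).
\end{equation}

\subsection{Inner forms, and comparison with Kaletha's construction}\label{sec:inner}
An inner form of $T\rtimes A$ is a twist by a cocycle with values in $T/T^A$. Let $T'$ be the subtorus generated by the $(1-a)T$, for $a\in A(\bar F)$. Then $Z=T'\cap T^A$ is finite, and $T/T^A=T'/Z\subset T/Z$. Hence every inner form, over a local or a global field, can be written as
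\[
\tT=(T\rtimes A)_{\bar z},\qquad\bar z\in Z^1(G,\bar T(K)),\qquad\bar T=T/Z,
\]
for some finite subgroup scheme $Z\subset T^A$. Fix such a presentation, and put $\bar X=X_*(\bar T)$. For each $a$, the map $1-a$ factors through a morphism $\bar T\to T$, so $(1-a)\bar X\subset X$.

In this case $E(B)=(X\otimes B)\rtimes A(F)$, with the action
\[
\sigma(u,a)=\big(\sigma u+(1-a)\bar z(\sigma),\,a\big).
\]
Choose $y\in\bar X\otimes B$ with $dy=\bar z$, and put $x=\partial y\in\bar X_0$. Then
\begin{equation}\label{eq:ea}
e_a=\big((a-1)y,\,a\big)
\end{equation}
is $G$-invariant. The map $a\mapsto e_a$ is a homomorphism, and $\lambda(e_a)=(a-1)x$.

Following~\cite{Kal22}, let $\tS_\phi^+$ be the preimage of $\tS_\phi^{[1]}$ in $\widehat{\bar T}\rtimes A(F)$. Let $\widehat{\bar T}{}^+$ be the preimage of $\hT^G$. For $\dot s\in\widehat{\bar T}$, we write $s$ for its image in $\hT$. Since $\langle(a-1)x,a(\dot s)\rangle=\langle x,\dot s\rangle\langle x,a(\dot s)\rangle^{-1}$, relation~\eqref{eq:heis} shows that
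\[
\tS_\phi^+\to\tS_\phi^{\natural,[1]},\qquad(\dot s,a)\mapsto\langle x,\dot s\rangle\,s\,e_a
\]
is a homomorphism. It identifies $\tS_\phi^{\natural,[1]}$ with the push-out of $\tS_\phi^+$ along the character $x$ of the central subgroup $\ker(\widehat{\bar T}\to\hT)$. Define
\begin{equation}\label{eq:rhoplus}
\rho^+(\dot s,a)=\langle x,\dot s\rangle\,\rho(se_a).
\end{equation}
Then $\eta\mapsto\rho^+$ is a bijection from $\Pi_\phi(\tT)$ onto the set of irreducible representations of $\pi_0(\tS_\phi^+)$ on which $\widehat{\bar T}{}^+$ acts by $x$.

The element $y$ differs from $y(x)$ by an element of $\bar T(K)$. After conjugating by that element, we may assume that $y=y(x)$. In characteristic zero, $\bar z$ is then the image of the rigid cocycle $\dot z_x$.

\begin{prop}\label{prop:compare}
Suppose that $F$ has characteristic zero and that $y=y(x)$. Then $\eta\mapsto\rho^+$ is Kaletha's bijection for $\dot z_x$.
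\end{prop}
\begin{proof}
We may take $K$ large, by Remark~\ref{rmk:K}. By~\cite[\S6.4 and Remark~5.1]{Luo} (see also~\cite[\S5.1]{KM}), Kaletha's bijection $\eta\mapsto\rho^{\rm Kal}$ is characterized by
\[
\rho^{\rm Kal}(\dot s,a)\,\bar\eta(t,a^{-1})=\big\langle(\dot z_x^{-1},t),(\phi^{-1},\dot s)\big\rangle_{\rm TN}^{-1}.
\]
Here $(\dot s,a)\in\tS_\phi^+$ and $g=(t,a^{-1})\in\tT(F)^\chi$, and the pairing is the one for $f=1-a^{-1}$. Put $\tau=t+(1-a^{-1})y\in\cT$. By Lemma~\ref{lem:TN}, the right side equals $\langle x,\dot s\rangle\hat\phi(\tau)$.

Now $g=\tau e_a^{-1}$. Since $\lambda(g)=0$, we have $gs^{-1}=a^{-1}(s)^{-1}g$. So~\eqref{eq:llc1} gives
\[
\bar\eta(g)=\rho(gs^{-1})=\hat\phi(\tau)\,\rho(se_a)^{-1}.
\]
By~\eqref{eq:rhoplus}, we conclude that $\rho^+(\dot s,a)\bar\eta(g)=\langle x,\dot s\rangle\hat\phi(\tau)$, as required.
\end{proof}

\section{Discrete automorphic representations}\label{sec:auto}
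From now on $F$ is a global field with adele ring $\A$.

\subsection{The automorphic quotient}\label{sec:adelic}
For each place $v$, fix a place of $K$ above it, with completion $K_v$ and decomposition group $G_v$. Fix also a homomorphism $W_v=W_{K_v/F_v}\to W$ compatible with $K_v^\times\to C$ and $G_v\subset G$~\cite{Tate}. A subscript $v$ indicates the local objects formed with $K_v/F_v$. In particular, $\phi_v$ is the pullback of $\phi$ to $W_v$.

Fix a finite set $S$ of places that contains the archimedean places and those ramified in $K$. Take it so large that, outside $S$, the group $\tT$ extends to an extension of a finite \'etale group scheme by a torus. For $v\notin S$, Lang's theorem and Hensel's lemma show that $\tT(\cO_v)\to A(F_v)$ is surjective. Hence $\tT(F_v)=T(F_v)\tT(\cO_v)$, and $\tT(\A)/T(\A)$ is the profinite group $\prod_vA(F_v)^{[1]}$.

If $F$ is a number field, let $\Xi$ be the identity component of the real points of the maximal $\mathbb Q$-split subtorus of $R_{F/\mathbb Q}T$. If $F$ is a function field, fix a place $v_\infty$ and a uniformizer $\varpi$ there, and let $\Xi=\{x(\varpi):x\in X^G\}$. In both cases $\Xi$ is stable under $A(F)$, and $\Xi T(F)$ is closed and cocompact in $T(\A)$. Let $H(T)$ be the group of characters of $T(\A)/\Xi T(F)$.

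The groups $\tT(\A)$ and $\Xi\tT(F)$ are extensions of compact groups by abelian groups, so they are unimodular. The compact space
\[
[\tT]=\Xi\tT(F)\backslash\tT(\A)
\]
therefore carries an invariant measure.

\subsection{Multiplicity on the automorphic side}
Let $\chi\in H(T)$, and suppose that $v\notin S$ and that $\chi_v$ is trivial on $T(\cO_v)$. Then $\chi_v$ extends uniquely to a character $\chi_v^*$ of $\tT(F_v)^{\chi_v}$ that is trivial on $\tT(\cO_v)^{\chi_v}$. The representation induced from $\chi_v^*$ is the only irreducible one that contains $\chi_v$ and has a nonzero $\tT(\cO_v)$-fixed vector. We call it \emph{unramified}.

Let $\Pi_\chi$ be the set of restricted tensor products $\eta=\bigotimes'_v\eta_v$, where $\eta_v$ is irreducible, contains $\chi_v$, and is unramified for almost all $v$. We identify $\eta$ with its Hilbert completion. Put $\bar\eta_\chi=\bigotimes_v\bar\eta_v$. This is a finite-dimensional representation of $\tT(\A)^\chi$. Finally, let
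\[
\cX(\eta)=\{\chi\in H(T):\eta\in\Pi_\chi\}.
\]
This set is finite, as Proposition~\ref{prop:bound} will show independently.

The next result is proved in~\cite[\S8]{Luo} for the groups considered there. We include the argument, which is general.

\begin{prop}\label{prop:auto}
We have $L^2([\tT])=\widehat\bigoplus_\eta\,\eta^{\oplus m_\eta}$, where
\[
m_\eta=\sum_{\chi\in\cX(\eta)/\tT(F)}\dim\,(\bar\eta_\chi)^{\tT(F)^\chi}.
\]
\end{prop}
\begin{proof}
The space $L^2(\Xi\tT(F)\backslash T(\A)\tT(F))$ has an orthonormal basis indexed by $H(T)$. The group $T(\A)$ acts on the basis vectors through the corresponding characters, and $\tT(F)$ permutes them. Let $\chi^*$ be the extension of $\chi$ to $T(\A)\tT(F)^\chi$ that is trivial on $\tT(F)^\chi$. Induction in stages gives
\[
L^2([\tT])=\widehat\bigoplus_{\chi\in H(T)/\tT(F)}\Ind_{\tT(\A)^\chi}^{\tT(\A)}V_\chi,\qquad V_\chi=\Ind_{T(\A)\tT(F)^\chi}^{\tT(\A)^\chi}\chi^* .
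\]
The group $T(\A)$ acts on $V_\chi$ by $\chi$. So $V_\chi$ may be viewed as a representation of the compact group obtained by pushing out $\tT(\A)^\chi$ along $\chi:T(\A)\to U(1)$. By the Peter--Weyl theorem and Frobenius reciprocity, it is a Hilbert sum of finite-dimensional irreducible representations $\bar\eta$ on which $T(\A)$ acts by $\chi$. Each one occurs $\dim\bar\eta^{\tT(F)^\chi}$ times.

Such an $\bar\eta$ is trivial on $\prod_{v\notin S'}\tT(\cO_v)^{\chi_v}$ for all large finite $S'$, because a Lie group has no small subgroups. Hence $\bar\eta=\bigotimes_v\bar\eta_v$, with $\bar\eta_v=\chi_v^*$ for $v\notin S'$. In $\Ind_{\tT(\A)^\chi}^{\tT(\A)}\bar\eta$, the vectors fixed by $\prod_{v\notin S'}\tT(\cO_v)$ form the space $\bigotimes_{v\in S'}\eta_v$, since $\tT(F_v)=T(F_v)\tT(\cO_v)$ outside $S'$. These spaces have dense union. The induced representation is thus the irreducible representation $\bigotimes'_v\eta_v$. By local Clifford theory, each member of $\Pi_\chi$ arises from exactly one $\bar\eta$.
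\end{proof}

\section{The multiplicity formula}

\subsection{The reciprocity law}
In this section $B$ and $\cT$ are the global objects, formed with $C=\A_K^\times/K^\times$. Let $P_v=\Ind_{G_v}^GB_v$. This module contains $\Ind_{G_v}^GK_v^\times=(K\otimes F_v)^\times$. Put
\[
P_\A=\A_K^\times+\bigoplus_vP_v\ \subset\ \prod_vP_v .
\]
The homomorphism $W_v\to W$ induces a $G_v$-map $B_v\to B$, and hence a $G$-map $P_v\to B$. On $(K\otimes F_v)^\times$, the latter is the natural map to $C$. These maps therefore glue with $\A_K^\times\to C$ to a $G$-map
\[
j:P_\A\to B,
\]
and $j$ kills $K^\times$.

\begin{lem}\label{lem:PA}
The module $X\otimes P_\A$ is cohomologically trivial. The map $j$ sends $\cT_\A:=(X\otimes P_\A)^G$ onto $\cT$.
\end{lem}
\begin{proof}
The module $X\otimes P_\A$ is a directed union of products of modules of the forms $X\otimes P_v$ and, for $v\notin S$, $X\otimes\Ind_{G_v}^G\cO_{K_v}^\times$. The former are cohomologically trivial by Lemma~\ref{lem:ct}. The latter are so because $K_v/F_v$ is unramified.

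By Chebotarev's theorem, the subgroup generated by the $G_v$ meets every conjugacy class of $G$, so it equals $G$. The $I_{G_v}$ thus generate $I_G$ as a left ideal. Since the image of $j$ also contains $C$, the map $j$ is surjective by~\eqref{eq:B}. Hence $\cT=N(X\otimes B)=j(N(X\otimes P_\A))$.
\end{proof}

Let $\cE_\A$ be the group of families $e=(e_v)\in\prod_v\cE_v$ satisfying two conditions: all $e_v$ lie above one element $a_e\in A(F)$, and $e_v\in\tT(\cO_v)$ for almost all $v$. Let $\cG=\cE_\A\cap\tT(\A)$. Its image in $A(F)$ is the group $A(F)^\loc$ of elements that lift to $\tT(F_v)$ for every $v$.

\begin{prop}\label{prop:rec}
The group $\cE_\A$ is an extension of $A(F)$ by $\cT_\A$. There is a canonical map $\mu:\cE_\A\to\cT$, with $\mu(ee')=\mu(e)+a_e\mu(e')$, that has the following properties.
\begin{enumerate}
\item $\mu(\cT_\A)=\cT$.
\item $\hat\phi(\mu(t))=\prod_v\hat\phi_v(t_v)$ for all $t\in\cT_\A$ and all global parameters $\phi$.
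\item $\partial\mu(e)=\sum_v\lambda_v(e_v)$.
\item An element $g\in\cG$ lies in $\tT(F)$ if and only if $\mu(g)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
We use the push-outs of \S\ref{sec:push} for the global group $E$. The projection $P_v\to B_v$ induces a map $E(P_v)^G\to E(B_v)^{G_v}$ of extensions of $A(F)$. It is bijective on the kernels by Shapiro's lemma, so it is an isomorphism. The target is the part of $\cE_v$ above $A(F)$. Every element of $E$ is integral at almost all places, so these isomorphisms identify $E(P_\A)^G$ with $\cE_\A$. The first assertion now follows from Lemma~\ref{lem:PA}.

Since $j$ kills $K^\times$, it induces a homomorphism
\[
\cE_\A=E(P_\A)^G\to E(B)^G=\cT\rtimes A(F).
\]
We define $\mu$ as its first coordinate. Explicitly, $\mu(y\cdot g)=j(y)$ for $y\in X\otimes P_\A$ and $g\in E$. Property (1) is Lemma~\ref{lem:PA}.

For (2), write $t=N(p)$ with $p\in X\otimes P_\A$. Both sides are $G$-invariant characters of $p$. For $p\in X\otimes B_v\subset X\otimes P_v$, we have $t_v=\sum_{\sigma\in G_v}\sigma p$, and the identity holds by the definition of $\phi_v$. It therefore holds on $X\otimes\bigoplus_vP_v$. It extends to $X\otimes\A_K^\times$ by continuity.

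For (3), note that $P_v\to B\to\Z[G]$ is induced from $B_v\to\Z[G_v]$, and compare the coefficients of $1$.

For (4), write $g=y\cdot g_0$ with $y\in T(\A_K)$ and $g_0\in E$. Then $\mu(g)$ is the class of $y$ in $T(\A_K)/T(K)$. It vanishes exactly when $g\in\tT(K)\cap\tT(\A)=\tT(F)$.
\end{proof}

We call $e\in\cE_\A$ \emph{coherent} if $\mu(e)=0$. The coherent families form a group, which maps onto $A(F)$ by (1). This holds even above elements that lift neither to $\tT(F)$ nor to $\tT(\A)$.

\subsection{Adelic $L$-packets and the pairing}
We now consider only global parameters $\phi$ with $\chi=\chi_\phi\in H(T)$. Every element of $H(T)$ arises in this way, by Proposition~\ref{prop:duality}(3). By Proposition~\ref{prop:rec}(2), the local components of $\chi$ are the characters $\chi_{\phi_v}$.

Suppose that $v\notin S$ and that $\chi_v$ is trivial on $T(\cO_v)$. The elements $sk$, with $k\in\tT(\cO_v)$ and $(s,a_k)\in\tS_{\phi_v}$, form a subgroup of $\tS^\natural_{\phi_v}$ that maps isomorphically onto $\tS_{\phi_v}$. Let $\mathbf 1_v$ be the character of $\tS^\natural_{\phi_v}$ that is trivial on this subgroup and is the identity on $\C^\times$. By~\eqref{eq:llc1}, the unramified representation corresponds to $\mathbf 1_v$.

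The adelic packet $\Pi_\phi(\tT):=\Pi_\chi$ is therefore parametrized by the families
\[
\rho_v\in\Irr(\tS_{\phi_v}^{\natural,[1]},[1]),\qquad\rho_v=\mathbf 1_v\text{ for almost all }v.
\]

\begin{defn}
Let $\eta\in\Pi_\phi(\tT)$ correspond to $(\rho_v)$, and let $a\in A(F)^\loc$ fix $\chi$. Choose a coherent family $e$ above $a$, and choose $(s_v,a)\in\tS_{\phi_v}$ for each $v$. Put
\[
R_\phi(a)=\bigotimes_v\rho_v(s_ve_v),\qquad\langle a,\eta\rangle=\langle a,\eta\rangle_\phi=\tr R_\phi(a)=\prod_v\tr\rho_v(s_ve_v).
\]
\end{defn}
Almost all factors equal $1$, since $e_v\in\tT(\cO_v)$ and $\rho_v=\mathbf 1_v$ for almost all $v$.

\begin{prop}\label{prop:pairing}
For every $g\in\cG$ above $a$, we have
\[
R_\phi(a)=\widehat{a\phi}(\mu(g))^{-1}\,\bar\eta_\chi(g).
\]
In particular, the pairing does not depend on the choices of $e$ and of the $s_v$.
\end{prop}
\begin{proof}
Write $g=et$ with $t\in\cT_\A$. Then $\mu(g)=a\mu(t)$. By~\eqref{eq:llc1},
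\[
\bar\eta_v(g_v)=\rho_v(s_ve_vt_v)=\hat\phi_v(t_v)\,\rho_v(s_ve_v).
\]
By Proposition~\ref{prop:rec}(2), the product of the scalars $\hat\phi_v(t_v)$ is $\hat\phi(a^{-1}\mu(g))=\widehat{a\phi}(\mu(g))$.
\end{proof}

\subsection{The formula}
Recall that $\cS_\phi$ is the stabilizer of $\chi_\phi$ in $A(F)^{[1]}$, and that $[[\phi]]$ is determined by the $A(F)^{[1]}$-orbit of $\chi_\phi$.

\begin{thm}\label{thm:main}
Let $\tT$ be a disconnected torus over a global field. The representation $L^2([\tT])$ is a Hilbert direct sum of members of adelic $L$-packets, and the multiplicity of $\eta$ is the finite sum
\[
m_\eta=\sum_{[[\phi]]:\ \eta\in\Pi_\phi(\tT)}\ \frac1{|\cS_\phi|}\sum_{a\in\cS_\phi}\langle a,\eta\rangle .
\]
\end{thm}
\begin{proof}
The classes $[[\phi]]$ in the sum correspond bijectively to the elements of $\cX(\eta)/\tT(F)$. For $a\in\cS_\phi$, apply Proposition~\ref{prop:pairing} with $g\in\tT(F)$. Then $\mu(g)=0$, so $R_\phi$ is the representation of $\cS_\phi=\tT(F)^\chi/T(F)$ given by $\bar\eta_\chi$. The average of its character is $\dim(\bar\eta_\chi)^{\tT(F)^\chi}$. The theorem follows from Proposition~\ref{prop:auto}.
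\end{proof}

For a pure inner form of $T\rtimes A$ over a number field, the pairing of~\cite{Luo} is also the character of $\bar\eta_\chi$ on $\cS_\phi$. So Theorem~\ref{thm:main} contains the main theorem of that paper.

\subsection{Inner forms}
Let $\tT=(T\rtimes A)_{\bar z}$ be as in \S\ref{sec:inner}. Apply Lemma~\ref{lem:PA} to $\bar T$. It gives $y\in\bar X\otimes P_\A$ with $dy=\bar z$. The element $j(y)$ is $G$-invariant. By the second part of that lemma, we may change $y$ by an invariant element so that $j(y)=0$.

Fix such a $y$. Let $y_v\in\bar X\otimes B_v$ be its components, and put $x_v=\partial y_v$. Almost all $x_v$ vanish, and $\sum_vx_v=\partial j(y)=0$. Using $y_v$, attach to each $\eta_v$ the representation $\rho_v^+$ of $\pi_0(\tS_{\phi_v}^+)$ defined by~\eqref{eq:rhoplus}. Over a number field, this is Kaletha's parametrization for a rigid cocycle lifting $\bar z|_{G_v}$, by Proposition~\ref{prop:compare}.

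\begin{thm}\label{thm:inner}
The packet $\Pi_\phi(\tT)$ corresponds to the families $(\rho_v^+)$ with $\rho_v^+$ trivial for almost all $v$. The pairing in Theorem~\ref{thm:main} is
\[
\langle a,\eta\rangle=\prod_v\langle x_v,\dot s_v\rangle^{-1}\tr\rho_v^+(\dot s_v,a),
\]
for any choice of $(\dot s_v,a)\in\tS_{\phi_v}^+$. If $a$ is the image of $(s,a)\in\tS_\phi$, and $\dot s$ lifts $s$, then $\langle a,\eta\rangle=\prod_v\tr\rho_v^+(\dot s,a)$.
\end{thm}
\begin{proof}
For almost all $v$, we have $y_v\in\bar T(\cO_{K_v})$, so the elements~\eqref{eq:ea} lie in $\tT(\cO_v)$. At those places, $\rho_v=\mathbf 1_v$ if and only if $\rho_v^+$ is trivial.

For $a\in A(F)$, the local elements~\eqref{eq:ea} are the components of $e=((a-1)y,a)\in E(P_\A)^G$. This family is coherent, since $\mu(e)=(a-1)j(y)=0$. The formula now follows from~\eqref{eq:rhoplus}. The last assertion follows from $\sum_vx_v=0$.
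\end{proof}

\subsection{Conjugacy classes of parameters}
Let $\tT$ be arbitrary again. Let $\ker^1(F,T)$ be the finite group of locally trivial classes in $H^1(F,T)$, and put $\cC=(X\otimes C)^G\subset\cT$. By Proposition~\ref{prop:rec}(3), we have $\mu(\cG)\subset\cC$. Hence $\cG$ acts on $\cC$ by
\[
g*c=\mu(g)+a_gc .
\]
Write $c\in\cC$ as $j(y)$ with $y\in T(\A_K)$. Then $z=dy$ takes values in $T(K)$, and $c\mapsto[z]$ identifies $\cC/\mu(T(\A))$ with $\ker^1(F,T)$. So $A(F)^\loc$ acts on the set $\ker^1(F,T)$.

Conjugation by $y$ identifies $\tT_z(\A)$ with $\tT(\A)$. For $g\in\cG$, the element $y^{-1}gy$ lies in $\tT(K)$ if and only if $\mu(g)+a_gc-c=0$. Thus $\tT_z(F)$ is identified with the stabilizer $\cG_c$ of $c$. Let $m_\eta(z)$ be the multiplicity of $\eta$ in $L^2([\tT_z])$ under this identification. It depends only on the orbit of $[z]$.

Let $\tS_\phi^\loc$ be the centralizer of $\phi$ in $\hT\rtimes A(F)^\loc$. For $(s,a)\in\tS_\phi^\loc$, we may take all $s_v=s$ in the definition of the pairing. We write $\langle(s,a),\eta\rangle=\prod_v\tr\rho_v(se_v)$.

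\begin{thm}\label{thm:conj}
For every $\eta$,
\[
\sum_{[z]\in\ker^1(F,T)/A(F)^\loc}m_\eta(z)=\sum_\phi\frac1{|\pi_0(\tS_\phi^\loc)|}\sum_{x\in\pi_0(\tS_\phi^\loc)}\langle x,\eta\rangle,
\]
where $\phi$ runs over the $\hT\rtimes A(F)^\loc$-conjugacy classes of parameters with $\eta\in\Pi_\phi(\tT)$.
\end{thm}
\begin{proof}
Apply Proposition~\ref{prop:auto} to each $\tT_z$. The left side becomes a sum over the $\cG$-orbits on $\cC\times\cX(\eta)$. Grouping these orbits by $\chi$, we obtain
\[
\sum_{\chi\in\cG\backslash\cX(\eta)}\ \sum_{c\in\cG^\chi\backslash\cC}\dim(\bar\eta_\chi)^{\cG_c^\chi}.
\]
Fix $\chi$. The inner sum is the dimension of the space $M$ of functions $f:\cC\to\bar\eta_\chi$ satisfying $f(g*c)=\bar\eta_\chi(g)f(c)$ for all $g\in\cG^\chi$.

Taking $g\in T(\A)$, we see that $f$ transforms by $\chi$ under a subgroup of finite index in $\cC$. By Proposition~\ref{prop:duality}(3), the extensions of $\chi$ to $\cC$ are the $\hat\phi|_\cC$, for the classes $[\phi]$ with $\chi_\phi=\chi$. Hence $f$ has a unique expansion
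\[
f(c)=\sum_{[\phi]}\hat\phi(c)f_\phi,\qquad f_\phi\in\bar\eta_\chi .
\]
Compare the coefficients of $\hat\phi$ in the condition on $f$, and put $a=a_g$. By Proposition~\ref{prop:pairing}, the condition becomes
\[
f_{a\phi}=\widehat{a\phi}(\mu(g))^{-1}\bar\eta_\chi(g)f_\phi=R_\phi(a)f_\phi .
\]
The cocycle relation for $\mu$ gives $R_\phi(ab)=R_{b\phi}(a)R_\phi(b)$. So $M$ is the space of invariants of an action of $\cG^\chi/T(\A)$ on $\bigoplus_{[\phi]}\bar\eta_\chi$ that permutes the summands.

Each orbit of classes $[\phi]$ contributes the invariants of its stabilizer, acting through $R_\phi$. That stabilizer is $\tS_\phi^\loc/\hT^G$. The contribution is therefore the average of $\langle x,\eta\rangle$ over $\pi_0(\tS_\phi^\loc)$. Summing over $\chi$ gives the theorem.
\end{proof}

\section{The size of the multiplicities}

\subsection{The number of parameters}
The argument below is the rank-one case of the one that Jacquet and Shalika~\cite{JS} use to prove the uniqueness of isobaric decompositions.

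\begin{prop}\label{prop:bound}
For every $\eta$, at most $|H^1(G,\hT)|\cdot|A(\bar F)|^{\dim T}$ classes $[\phi]\in H^1(W,\hT)$ satisfy $\eta\in\Pi_\phi(\tT)$.
\end{prop}
\begin{proof}
Suppose that $\eta$ lies in the packets of both $\phi$ and $\phi'$. For $x\in X$, define characters of $C$ by $\omega_x(c)=\langle x,\phi(c)\rangle$ and $\omega'_x(c)=\langle x,\phi'(c)\rangle$. They are unitary, since $\omega_x(c)=\chi_\phi(N(x\otimes c))$.

For each $v$, the class $[\phi'_v]$ is $A(F_v)$-conjugate to $[\phi_v]$. So the restrictions of $\phi'$ and $\phi$ to $K_v^\times$ differ by an element of $A(\bar F)$. The homomorphisms $\phi|_C$ and $\phi'|_C$ are $G$-equivariant, so the same holds at every place of $K$. Fix $x$. The families $(\omega_{ax})_a$ and $(\omega'_{ax})_a$, indexed by $A(\bar F)$, then have the same local components at each place, up to a permutation. Hence
\[
\prod_aL\big(s,\omega_{ax}/\omega'_x\big)=\prod_aL\big(s,\omega'_{ax}/\omega'_x\big).
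\]
The $L$-function of a unitary Hecke character has a pole at $s=1$ if the character is trivial. Otherwise it is holomorphic and nonzero there. The right side has a pole, so $\omega'_x=\omega_{ax}$ for some $a$.

Letting $x$ run through a basis of $X$, we find at most $|A(\bar F)|^{\dim T}$ possibilities for $\phi'|_C$. The kernel of restriction from $H^1(W,\hT)$ to $\Hom(C,\hT)$ is the finite group $H^1(G,\hT)$. This gives the bound.
\end{proof}

\subsection{Bounded multiplicities}

\begin{thm}\label{thm:bounded}
The following are equivalent.
\begin{enumerate}
\item The multiplicities in $L^2([\tT])$ are bounded.
\item For almost all $v$, any two elements of $A(F_v)$ have commuting lifts to $\tT(F_v)$.
\end{enumerate}
For an inner form of $T\rtimes A$, they hold if and only if $A$ is commutative.
\end{thm}
\begin{proof}
Assume that the condition in (2) holds outside a finite set $S'$. For $v\notin S'$ and any $\chi_v$, the group $\tT(F_v)^{\chi_v}/\ker\chi_v$ is abelian. Indeed, the image of $T(F_v)$ is central, and any two of its cosets contain commuting elements. So $\bar\eta_v$ is one-dimensional, and $\dim\bar\eta_\chi\le|A(\bar F)|^{|S'|}$. Now (1) follows from Propositions~\ref{prop:auto} and~\ref{prop:bound}.

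Conversely, suppose that (2) fails. Given $n\ge1$, choose a set $\Sigma$ of $n$ places outside $S$, and different from $v_\infty$, at which the condition fails. We construct $\eta$ with $m_\eta\ge2^n/|A(F)|$.

\emph{Step 1: for $v\in\Sigma$, there are a character $\chi_v$ of finite order and an $\bar\eta_v$ above it with $\dim\bar\eta_v\ge2$.} Let $a,b\in A(F_v)$ have no commuting lifts. If $ab\ne ba$, take $\chi_v=1$ and an irreducible representation of $A(F_v)$ of dimension at least $2$.

If $ab=ba$, the commutators of lifts of $a$ and $b$ form a coset of
\[
D=(1-a)T(F_v)+(1-b)T(F_v)
\]
in $T(F_v)$. This coset is nontrivial by assumption. A uniformizer of $F_v$ gives an $A(F_v)$-equivariant decomposition $T(F_v)=T(\cO_v)\times X^{G_v}$. So $T(F_v)/D$ is the product of a profinite group and a finitely generated abelian group. Some continuous character $\chi_v$ of finite order is therefore trivial on $D$ and nontrivial on the coset. It is fixed by $a$ and $b$, and it does not extend to a character of $\tT(F_v)^{\chi_v}$. Thus every $\bar\eta_v$ has dimension at least $2$.

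\emph{Step 2: some $\chi\in H(T)$ has these components on $\Sigma$.} In the function field case, we also prescribe $\chi_{v_\infty}=1$. Embed $T$ in $R=R_{K/F}T$. At each prescribed place, choose a compact open subgroup $U\subset R(F_v)$ with $U\cap T(F_v)\subset\ker\chi_v$. The group $R(F_v)/U$ is finitely generated, so $\chi_v$ extends to a character of $R(F_v)$ of finite order.

By the Grunwald--Wang theorem~\cite[Ch.~X]{AT}, finitely many local characters of finite order of the global field $K$ are the components of a Hecke character of finite order. Apply this to $R(\A)\cong(\A_K^\times)^{\dim T}$, and restrict to $T(\A)$. The resulting character $\chi$ is trivial on $\Xi$. For number fields this holds because $\Xi$ is connected, and for function fields because $\chi_{v_\infty}=1$.

\emph{Step 3: an auxiliary place.} Let $v_0\notin\Sigma$. For $v\notin\Sigma\cup\{v_0\}$, choose any $\bar\eta_v$ above $\chi_v$, equal to $\chi_v^*$ for almost all $v$. Then $V=\bigotimes_{v\ne v_0}\bar\eta_v$ has dimension at least $2^n$. Let $I$ be the representation of $\tT(F_{v_0})^{\chi_{v_0}}$ induced from $\chi_{v_0}$, and let $r=\dim I$. The character of $I$ vanishes outside $T(F_{v_0})$.

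The finite group $\cS=\tT(F)^\chi/T(F)$ acts on $V\otimes I$, and its nontrivial elements have trace zero. The invariants therefore have dimension $r\dim V/|\cS|$. Since $I$ is a sum of at most $r$ irreducible representations, one of them, say $\bar\eta_{v_0}$, satisfies
\[
\dim(V\otimes\bar\eta_{v_0})^{\cS}\ge\dim V/|\cS|\ge2^n/|A(F)|.
\]
By Proposition~\ref{prop:auto}, the corresponding $\eta$ has multiplicity at least $2^n/|A(F)|$. So (1) fails.

Finally, an inner form of $T\rtimes A$ is isomorphic to $T\rtimes A$ over almost every $F_v$, by Lang's theorem. In that case, (2) says that $A(F_v)$ is commutative for almost all $v$. Since $A(F_v)=A(\bar F)$ for infinitely many $v$, this means that $A$ is commutative.
\end{proof}

\subsection{Examples}
In both examples $T=\mathbb G_m$, and we take $K=F$. Locally, $\cE=\tT(F)$ and $\lambda=0$.

\subsubsection{The normalizer of a torus in $SL_2$}
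Let $\tT$ be the normalizer of the diagonal torus. It has a rational point $e$ outside $T$ with $e^2=-1$. Suppose that $\chi\in H(T)$ satisfies $\chi^2=1$. In $\tS^\natural_{\phi_v}$, we have $e^2=\chi_v(-1)$. The local packet is therefore indexed by the two square roots $\epsilon_v=\rho_v(e)$ of $\chi_v(-1)$, and $\epsilon_v=1$ for almost all $v$. The constant family $(e)_v$ is coherent and $\cX(\eta)=\{\chi\}$, so
\[
m_\eta=\tfrac12\Big(1+\prod_v\epsilon_v\Big).
\]
If $\chi^2\ne1$, the proof of Proposition~\ref{prop:bound} gives $\cX(\eta)=\{\chi,\chi^{-1}\}$. Every member of the packet then has multiplicity one.

\subsubsection{A translation form}\label{sec:translation}
Suppose that $\operatorname{char}F\ne2$, and let $\delta\in F^\times$ be a non-square. Let $A=\{1,a,b,ab\}$ be the Klein four-group, where $a$ acts on $T$ by inversion and $b$ acts trivially. Twist $T\rtimes A$ so that the action of $\sigma$ on the components above $b$ and $ab$ is multiplied by the sign $\sigma(\sqrt\delta)/\sqrt\delta$. The result is a translation form $\tT$. It has the rational points $e_a=(1,a)$ and $e_b=(\sqrt\delta,b)$, whose commutator is $\delta^{-1}$.

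Let $F$ be local. For every $\chi$ with $\chi^2=1$, the centralizer of the parameter is all of $\hT\rtimes A$. If $\chi(\delta)=1$, the packet consists of four characters. If $\chi(\delta)=-1$, it consists of a single two-dimensional representation, whose character vanishes outside $T(F)$. Both cases occur. So no set that depends only on $\tT$ and the subgroup $\tS_\phi\subset\hT\rtimes A$ can parametrize the packets. In particular, neither $\tS_\phi$ nor a finite cover $\tS_\phi^+$ with a prescribed character can replace $\tS^\natural_\phi$.

Now let $F$ be global, and let $\chi\in H(T)$ be quadratic. Since $\chi(\delta)=1$, the number of places with $\chi_v(\delta)=-1$ is even; call it $2n$. If $n\ge1$, then $\langle1,\eta\rangle=4^n$, and the pairing vanishes on the other three elements of $\cS_\phi=A$. As $\cX(\eta)=\{\chi\}$, every member of the packet has multiplicity $4^{n-1}$. At each place where $\delta$ is not a square, $a$ and $b$ have no commuting lifts. By Theorem~\ref{thm:bounded}, the multiplicities of $\tT$ are unbounded, although $A$ is commutative.

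\begin{thebibliography}{Kal22}

\bibitem[AT]{AT} E.~Artin and J.~Tate, \emph{Class field theory}, Benjamin, 1968.

\bibitem[Bla94]{Bla} D.~Blasius, \emph{On multiplicities for $SL(n)$}, Israel J. Math. \textbf{88} (1994), 237--251.

\bibitem[Dil25]{Dil25} P.~Dillery, \emph{Rigid inner forms over global function fields}, J. Inst. Math. Jussieu \textbf{24} (2025), 2181--2256.

\bibitem[Dil26]{Dil26} P.~Dillery, \emph{Generalized Tate--Nakayama duality for complexes of tori over local function fields}, arXiv:2611.31675.

\bibitem[Fu25]{Fu} R.~Fu, \emph{Two categorifications of the local Langlands correspondence for tori}, arXiv:2511.07478.

\bibitem[HS97]{HS} P.~Hilton and U.~Stammbach, \emph{A course in homological algebra}, 2nd ed., Springer, 1997.

\bibitem[JS81]{JS} H.~Jacquet and J.~Shalika, \emph{On Euler products and the classification of automorphic forms II}, Amer. J. Math. \textbf{103} (1981), 777--815.

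\bibitem[Kal18]{Kal18} T.~Kaletha, \emph{Global rigid inner forms and multiplicities of discrete automorphic representations}, Invent. Math. \textbf{213} (2018), 271--369.

\bibitem[Kal22]{Kal22} T.~Kaletha, \emph{On the local Langlands conjectures for disconnected groups}, arXiv:2210.02519.

\bibitem[KM26]{KM} T.~Kaletha and P.~Mezo, \emph{On the refined local Langlands conjecture for discrete $L$-parameters of inner forms of quasi-split disconnected real reductive groups}, arXiv:2605.06922.

\bibitem[Kot84]{Kot} R.~Kottwitz, \emph{Stable trace formula: cuspidal tempered terms}, Duke Math. J. \textbf{51} (1984), 611--650.

\bibitem[KS99]{KS} R.~Kottwitz and D.~Shelstad, \emph{Foundations of twisted endoscopy}, Ast\'erisque \textbf{255} (1999).

\bibitem[LL79]{LL} J.-P.~Labesse and R.~Langlands, \emph{$L$-indistinguishability for $SL(2)$}, Canad. J. Math. \textbf{31} (1979), 726--785.

\bibitem[Laf18]{Laf} V.~Lafforgue, \emph{Chtoucas pour les groupes r\'eductifs et param\'etrisation de Langlands globale}, J. Amer. Math. Soc. \textbf{31} (2018), 719--891.

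\bibitem[Lan97]{Lan} R.~Langlands, \emph{Representations of abelian algebraic groups}, Pacific J. Math. \textbf{181} (1997), 231--250.

\bibitem[Luo23]{Luo} Y.~Luo, \emph{On the multiplicity formula for discrete automorphic representations of disconnected tori}, arXiv:2312.16389.

\bibitem[RW96]{RW} J.~Ritter and A.~Weiss, \emph{A Tate sequence for global units}, Compositio Math. \textbf{102} (1996), 147--178.

\bibitem[Ser79]{Ser} J.-P.~Serre, \emph{Local fields}, Springer, 1979.

\bibitem[Tat79]{Tate} J.~Tate, \emph{Number theoretic background}, Proc. Sympos. Pure Math. \textbf{33}, Part 2, Amer. Math. Soc., 1979, 3--26.

\bibitem[Zhu20]{Zhu} X.~Zhu, \emph{Coherent sheaves on the stack of Langlands parameters}, arXiv:2008.02998.

\end{thebibliography}
\end{document}
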